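\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Very ampleness on varieties with $K\equiv 0$]{On Fujita's very ampleness conjecture for varieties with numerically trivial canonical bundle and small irreducible factors}
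\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective $n$-fold with $K_X\equiv 0$ whose simply connected Beauville--Bogomolov factors have dimension at most $f$, and let $L$ be an ample divisor. We prove that $mL$ is very ample for all $m\geq C\big(f^2+N/\log(2+N/f^2)\big)$, where $N=n-q(X)$ and $C$ is an absolute constant. In particular, Fujita's very ampleness conjecture holds for $X$ once $n/f^2$ exceeds an absolute constant. Nothing is assumed about the fundamental group or the irregularity of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective $n$-fold with $K_X\equiv 0$ and $L$ an ample divisor on $X$. A basic problem is to decide for which $m$ the linear system $|mL|$ embeds $X$. Fujita's conjecture \cite{Fujita} predicts that $mL$ is base point free for $m\geq n+1$ and very ample for $m\geq n+2$. The freeness part has recently been proved. The following results are known.

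\begin{thm}[{cf. \cite{Reider}, \cite{OP}, \cite{OpenAI}}]\label{known}
Let $X$ be a smooth projective $n$-fold with $K_X\equiv 0$ and $L$ an ample divisor.
\begin{enumerate}
\item If $n\leq 2$, then $mL$ is very ample for all $m\geq 3$.
\item If $X$ is a Calabi--Yau $3$-fold, then $mL$ is very ample for all $m\geq 10$.
\item In every dimension, $mL$ is base point free for all $m\geq n+1$, and hence very ample for all $m\geq (n+1)(n+2)$.
\end{enumerate}
\end{thm}

Better bounds are expected when $X$ is built from varieties of small dimension. For irregular $X$, the Fourier--Mukai methods of Chen and Hacon \cite{CH} transfer information from the Albanese fiber to $X$. Jiang \cite{Jiang} used them to obtain optimal birationality bounds for irregular $3$-folds and $4$-folds. K\"uronya and Mustopa \cite{KM} studied global generation through the Albanese map.

The Albanese map, however, sees only part of the structure of $X$. By the Beauville--Bogomolov theorem, a finite \'etale cover of $X$ is a product
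$$
A\times Y_1\times\dots\times Y_r,
$$
where $A$ is an abelian variety and each $Y_i$ is a simply connected irreducible Calabi--Yau or hyperk\"ahler manifold. We set
$$
f(X)=\max\{1,\dim Y_1,\dots,\dim Y_r\}.
$$
It can happen that $f(X)$ is small while $\dim X$ is large and $q(X)=0$. The cover is then easy to embed, but its degree is not bounded in terms of $f(X)$, and the difficulty is to descend sections to $X$.

Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $X$ be a smooth projective variety with $K_X\equiv 0$, $L$ an ample divisor, and $T\equiv 0$ a divisor. Put $f=f(X)$ and $N=\dim X-q(X)$. Then $mL+T$ is very ample for all
$$
m\geq C\left(f^2+\frac{N}{\log (2+N/f^2)}\right).
$$
\end{thm}

For fixed $f$ this bound is $o(\dim X)$. So it eventually falls below the bound conjectured by Fujita.

\begin{cor}\label{fujita}
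There is an absolute constant $C'$ such that Fujita's very ampleness conjecture holds for every smooth projective variety $X$ with $K_X\equiv 0$ and $\dim X\geq C'f(X)^2$.
\end{cor}

\begin{example}
\begin{enumerate}
\item Any such bound must grow with $f$. For odd $f\geq 3$, let $Y\subset \bP(1^{f},2,f+2)$ be a general hypersurface of degree $2f+4$. It is a smooth Calabi--Yau $f$-fold, and $|\OO_Y(f+1)|$ is not birational. The same failure occurs on the product of $Y$ with any other variety.
\item Let $S_1,\dots,S_k$ be K3 surfaces with Enriques involutions, and let $G$ be a subgroup of the group $(\mathbb Z/2)^k$ generated by these involutions. Then $X=(S_1\times\dots\times S_k)/G$ has dimension $2k$, $f(X)=2$ and $q(X)=0$. For examples with $q(X)=0$ and $\dim A>0$, see \cite{OS}.
\end{enumerate}
\end{example}

We do not prove Fujita's conjecture for all varieties with $K\equiv 0$. For a single irreducible factor, Theorem \ref{main} does not improve on Theorem \ref{known}(3). The constants are effective but not optimized, and $C'$ is very large. We do not know whether the term involving $N$ is necessary.

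The proof goes as follows. In Section 3, we use the product structure of the cover and the multiplicativity of the Euler characteristic to prove an inequality of Severi type for every subvariety of $X$. It does not involve the degree of the cover, and may be of independent interest.

\begin{thm}[=Proposition \ref{severi}]\label{main2}
Let $X$, $L$ and $f$ be as in Theorem \ref{main}, and let $Z$ be a resolution of a subvariety of $X$ of dimension $d\geq 1$. Then
$$
\vol\big(K_Z+(2f^2+2f+1)L|_Z\big)\geq d!\,.
$$
\end{thm}

It follows that a log canonical center of a divisor of small degree has large degree. In Section 4, we combine this with Helmke's induction \cite{Helmke, GL} and Han's multiplicity estimate \cite{Han}. This produces an isolated non-klt point from a multiple of $L$ that is sublinear in the dimension. Such a point gives freeness, but does not by itself separate tangent vectors. In Section 5, we obtain very ampleness from a dimension count for the trace pairing of the cover. In the last section, we replace $\dim X$ by $\dim X-q(X)$, following \cite[Section 3]{Jiang}.

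Several other ideas are borrowed. The use of \'etale covers to prove Severi inequalities is due to Pardini \cite{Pardini}; see Barja \cite{Barja} for higher dimensions. Bounding the degree of a center by subadjunction is standard in the study of pluricanonical maps, as in \cite{Takayama}. Koll\'ar \cite{Kollar} descends products of two sections from a covering space. The stabilizer argument in Lemma \ref{descent} is an elementary case of the linear Kneser theorem, cf. \cite{HLX}.

\section{Preliminaries}

We work over $\bC$. We often keep the same symbol for a divisor and its pullback. The ideal sheaf of a subscheme $\xi$ is denoted by $\II_\xi$, and $e=2.718\ldots$.

\subsection{Projective varieties with $K\equiv 0$}
For the decomposition theorem we refer to \cite{Beauville}. The factors $Y_i$ are determined by the universal cover. So $f(X)$ is unchanged by passing to a finite \'etale cover or multiplying by an abelian variety.

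\begin{lem}\label{cover}
Let $X$ be a smooth projective variety with $K_X\equiv 0$ and $L$ an ample divisor. Put $f=f(X)$ and $b=f(f+1)$. There is a finite \'etale cover
$$
\pi:\tX=Y_0\times Y_1\times\dots\times Y_r\to X,
$$
with $Y_0$ an abelian variety, and there are ample base point free divisors $B_i$ on $Y_i$, such that
\begin{enumerate}
\item $b\,\pi^*L-\sum_{i=0}^r(\dim Y_i)B_i$ is nef;
\item every divisor numerically equivalent to $m\pi^*L$, for an integer $m\geq (f+1)(f+2)$, is very ample.
\end{enumerate}
\end{lem}

\begin{proof}
Take a cover $A\times Y_1\times\dots\times Y_r$ as in the introduction. Since $H^1(\OO_{Y_i})=0$, every line bundle on it is an exterior tensor product. Let $L_A,L_1,\dots,L_r$ be the factors of the pullback of $L$.

For $i\geq 1$ put $B_i=(f+1)L_i$. This is base point free by Theorem \ref{known}(3), and $bL_i-(\dim Y_i)B_i$ is nef. Put $Y_0=A$ and $B_0=2L_A$. Compose the cover with multiplication by a positive integer $k$ on $A$, where $k^2\geq 2\dim A$. This replaces $L_A$ by a divisor numerically equivalent to $k^2L_A$, and (1) follows.

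It suffices to check (2) on each factor. On $Y_0$ it is the theorem of Lefschetz. For $i\geq 1$, Castelnuovo--Mumford regularity shows that $K_{Y_i}+(\dim Y_i+2)B_i+D$ is very ample for every nef divisor $D$, see \cite[Example 1.8.23]{Laz}.
\end{proof}

\subsection{Log canonical centers}
Let $X$ be a smooth projective $n$-fold, $x\in X$ a point, and $\Delta$ an effective $\bQ$-divisor such that $(X,\Delta)$ is log canonical near $x$. Let $W(\Delta)$ be the minimal log canonical center through $x$, with the convention that $W(0)=X$. We only use this notation when $\Delta=0$ or $(X,\Delta)$ is not klt at $x$. Set
$$
\beta(\Delta)=\lct_x\big((X,\Delta);\II_x\big).
$$
Then $0\leq \beta(\Delta)\leq \dim W(\Delta)$, and $\beta(\Delta)$ does not increase when $\Delta$ increases.

We use Helmke's inductive step in the following form.

\begin{prop}[{\cite[Proposition 3.2, Remark 3.3]{GL}; see also \cite[Section 1]{Han}}]\label{cut}
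Let $L$ be an ample divisor and $W=W(\Delta)$. Assume that $d=\dim W>0$. For every $\varepsilon>0$, there are a rational number $t>0$ and an effective $D\sim_\bQ L$ with the following properties. For $\Delta'=\Delta+tD$, the pair $(X,\Delta')$ is log canonical near $x$ and not klt at $x$, $W(\Delta')\subsetneq W$, and
$$
t\leq \big(\beta(\Delta)-\beta(\Delta')+\varepsilon\big)\left(\frac{\mult_xW}{L^d\cdot W}\right)^{1/d}.
$$
\end{prop}

\begin{lem}\label{mult}
If $W=W(\Delta)$ has dimension $d>0$, then $(\mult_xW)^{1/d}\leq \sqrt{2en/d}$.
\end{lem}

\begin{proof}
This is clear for $W=X$. Otherwise put $a=(d-\beta(\Delta))/2$, and let $c\leq n-d$ be the embedding dimension of $W$ at $x$ minus $d$. Han \cite[Theorem 1.4]{Han} proves that
$$
\mult_xW\leq \frac{(a+c)^{a+c}}{a^ac^c},
$$
where the right side is read as $1$ if $ac=0$. If $ac>0$, the right side equals
$$(1+c/a)^a(1+a/c)^c\leq (en/a)^a.$$
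The last expression increases with $a$ on $(0,n]$, and $a\leq d/2$.
\end{proof}

We also need subadjunction.

\begin{thm}[{\cite[Theorem 1.2]{FH}}]\label{subadj}
Let $W$ be a log canonical center of $(X,\Delta)$, the pair being log canonical at the generic point of $W$. There is a projective resolution $Z\to W^\nu$ of the normalization of $W$ such that
$$
(K_X+\Delta)|_Z\sim_\bQ K_Z+B_Z+M_Z.
$$
Here $M_Z$ is nef, and the negative part of $B_Z$ is exceptional over $W^\nu$.
\end{thm}

\subsection{$IT^0$ sheaves}
A coherent sheaf $\FF$ on an abelian variety $A$ is called $IT^0$ if no twist $\FF\otimes P$ with $P\in \Pic^0(A)$ has higher cohomology.

\begin{lem}[{\cite[Proposition 2.3]{CH}}]\label{IT}
If $\FF$ is $IT^0$ and $\FF\to\bC(z)$ is a surjection onto a skyscraper sheaf, then $H^0(\FF\otimes P)\to \bC(z)$ is surjective for general $P\in\Pic^0(A)$.
\end{lem}

\section{Volumes of subvarieties}

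In this section and the next two, $X$ is a smooth projective $n$-fold with $n\geq 1$ and $K_X\equiv 0$, and $L$ is an ample divisor. We keep the notation of Lemma \ref{cover}.

\begin{prop}\label{severi}
Let $Z$ be a projective resolution of a subvariety of $X$ of dimension $d\geq 1$. Then
$$
\vol\big(K_Z+(2b+1)L\big)\geq d!\,.
$$
\end{prop}

\begin{proof}
Let $\tZ$ be a connected component of $Z\times_X\tX$. It is \'etale over $Z$, say of degree $h$. The linear systems $|B_i|$ map $\tZ$ to a product of projective spaces, and this map is generically finite onto its image. It is therefore an immersion at a general point $z\in \tZ$.

Hence there are local coordinates $t_1,\dots,t_d$ centered at $z$ of the form $t_j=\sigma_j/\tau_j$, where $\sigma_j,\tau_j$ are sections of some $B_{i(j)}$ and $\tau_j(z)\neq 0$. Since the $dt_j$ are independent, each index $i$ occurs at most $\dim Y_i$ times. Put $B=\sum_{j=1}^dB_{i(j)}$ on $\tZ$. By Lemma \ref{cover}(1), $bL-B$ is nef.

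Set $G=K_{\tZ}+(b+1)L$. We first show that
\begin{equation}\label{nonvanishing}
h^0(\tZ,G)\geq h.
\end{equation}
The pullbacks of general members of $|B_{i(1)}|,\dots,|B_{i(d)}|$ meet transversally in a finite set $\Sigma$. This set is non-empty, because the divisors $\{\sigma_j=0\}$ meet transversally at $z$. Tensor the Koszul resolution of $\II_\Sigma$ with $\OO(G)$. Each term is a direct sum of line bundles of the form $K_{\tZ}+(\text{nef and big})$. By Kawamata--Viehweg vanishing, $H^1(\OO(G)\otimes\II_\Sigma)=0$. Hence $h^0(\tZ,G)>0$. By the same vanishing theorem,
$$
h^0(\tZ,G)=\chi(\tZ,G)=h\cdot\chi\big(Z,K_Z+(b+1)L\big).
$$
This is a positive multiple of $h$, which proves \eqref{nonvanishing}.

Next, expand sections as power series in $t_1,\dots,t_d$. To a non-zero section, attach the exponent of its smallest monomial in the graded lexicographic order. Exponents add under multiplication, and sections with distinct exponents are linearly independent. The set $S\subset\mathbb N^d$ of exponents of sections of $G$ has $h^0(\tZ,G)$ elements.

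For $k\geq 1$ and $\alpha\in\{0,\dots,k-1\}^d$, the section $\prod_j\sigma_j^{\alpha_j}\tau_j^{k-\alpha_j}$ of $kB$ has exponent $\alpha$. So $k(G+B)$ has a section of exponent $k\gamma+\alpha$ for every $\gamma\in S$ and every such $\alpha$. These exponents are pairwise distinct. By \eqref{nonvanishing},
$$
h^0\big(\tZ,k(G+B)\big)\geq hk^d,\qquad\text{so}\qquad \vol(G+B)\geq h\cdot d!\,.
$$
Adding the nef divisor $bL-B$ does not decrease the volume. Therefore
$$
h\cdot\vol\big(K_Z+(2b+1)L\big)=\vol(G+bL)\geq h\cdot d!\,.\qedhere
$$
\end{proof}

\begin{cor}\label{degree}
Let $\Delta\sim_\bQ sL$ be effective, with $(X,\Delta)$ log canonical near $x$. If $W=W(\Delta)$ has dimension $d>0$, then
$$
(L^d\cdot W)^{1/d}\geq \max\left\{1,\frac{d}{e(s+2b+1)}\right\}.
$$
\end{cor}

\begin{proof}
The number $L^d\cdot W$ is a positive integer, which gives the first bound. For the second, take $Z$ as in Theorem \ref{subadj}, and let $E\geq 0$ be the negative part of $B_Z$. If $W=X$, take $Z=X$ and $E=0$. Since $K_X\equiv 0$, the divisor $sL+E-K_Z$ is pseudo-effective. Since $E$ is exceptional over $W^\nu$, Proposition \ref{severi} gives
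$$
d!\leq \vol\big((s+2b+1)L+E\big)=(s+2b+1)^d\,L^d\cdot W.
$$
We conclude by $d!\geq (d/e)^d$.
\end{proof}

\section{Isolated non-klt points}

Set
$$
\delta(n,f)=5f^2\sqrt{2+n/f^2}+\frac{200\,n}{\log(2+n/f^2)}.
$$

\begin{prop}\label{point}
For every $x\in X$, there is an effective $\Delta\sim_\bQ sL$ with $s\leq\delta(n,f)$ such that $(X,\Delta)$ is log canonical near $x$ and $\{x\}$ is a log canonical center.
\end{prop}

\begin{proof}
Fix a real number $\rho>0$, to be chosen at the end, and put $R=n/\rho^2$. Let $\varepsilon>0$ be sufficiently small in terms of $n$ and $\rho$.

Start from $\Delta_0=0$ and apply Proposition \ref{cut} repeatedly. We obtain divisors $\Delta_i\sim_\bQ s_iL$ for $0\leq i\leq k$, where $k\leq n$ and $W(\Delta_k)=\{x\}$. Write
$$
d_i=\dim W(\Delta_i),\qquad \beta_i=\beta(\Delta_i),\qquad u_i=s_i+2b+1.
$$
The $d_i$ decrease strictly, the $\beta_i$ do not increase, and $0\leq \beta_i\leq d_i$. By Lemma \ref{mult} and Corollary \ref{degree}, for $i<k$ we have
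\begin{equation}\label{step}
u_{i+1}-u_i\leq(\beta_i-\beta_{i+1}+\varepsilon)\sqrt{\frac{2en}{d_i}}\cdot\min\left\{1,\frac{eu_i}{d_i}\right\}.
\end{equation}
Let $l$ be the first index with $d_l<R$.

For $i<l$ we use the second term of the minimum in \eqref{step}. It gives
$$
\log\frac{u_{i+1}}{u_i}\leq e\sqrt{2en}\,(\beta_i-\beta_{i+1}+\varepsilon)\,d_i^{-3/2}.
$$
For these $i$, we have $d_i\geq\max\{R,y\}$ whenever $y\in[\beta_{i+1},\beta_i]$. These intervals have disjoint interiors, so
\begin{align*}
\log\frac{u_l}{u_0}&\leq e\sqrt{2en}\left(\int_0^\infty\max\{R,y\}^{-3/2}\,dy+n\varepsilon\right)\\
&=e\sqrt{2en}\left(\frac{3}{\sqrt R}+n\varepsilon\right)\leq 20\rho.
\end{align*}
The last inequality holds because $3e\sqrt{2e}<20$ and $\varepsilon$ is small.

For $i\geq l$ we use the first term of the minimum. Since $\beta_l<R$, and $d_i\geq y$ for $y\in[\beta_{i+1},\beta_i]$, we get
$$
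u_k-u_l\leq\sqrt{2en}\left(\int_0^Ry^{-1/2}\,dy+n\varepsilon\right)\leq \frac{5n}{\rho}.
$$
Here we used $2\sqrt{2e}<5$.

Finally, $u_0=2f^2+2f+1\leq 5f^2$. Hence
$$
s_k\leq u_k\leq 5f^2e^{20\rho}+\frac{5n}{\rho}.
$$
For $\rho=\frac1{40}\log(2+n/f^2)$, the right side is $\delta(n,f)$.
\end{proof}

\begin{definition}
Let $\pi:\tX\to X$ be a finite \'etale cover. A divisor $D$ on $\tX$ \emph{interpolates along $\pi$} if
$$
H^0(\tX,D)\to H^0\big(\OO(D)|_{\pi^{-1}(x)}\big)
$$
is surjective for every $x\in X$.
\end{definition}

\begin{cor}\label{interpolate}
For every integer $a>\delta(n,f)$, the divisor $a\pi^*L$ interpolates along $\pi$.
\end{cor}

\begin{proof}
Fix $x$ and take $\Delta$ as in Proposition \ref{point}. Let $E$ be a log canonical place with center $x$. For a small rational number $\eta>0$, put $c=\eta\operatorname{ord}_E(\Delta)/\operatorname{ord}_E(\II_x)$, and consider the multiplier ideal
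$$
\JJ=\JJ\big((X,(1-\eta)\Delta);\II_x^{\,c}\big).
$$
The pair $(X,(1-\eta)\Delta)$ is klt near $x$, and $E$ has log discrepancy zero once $\II_x^{\,c}$ is added. So $x$ is an isolated point of the zero scheme of $\JJ$. Multiplier ideals commute with \'etale pullback. Hence every point of $\pi^{-1}(x)$ is an isolated point of the zero scheme of $\pi^*\JJ$.

Fix $p$ such that $\OO(pL)\otimes\II_x$ is globally generated. For small $\eta$ we have $a>(1-\eta)s+cp$. Since $K_{\tX}\equiv0$, Nadel vanishing gives
$$
H^1\big(\tX,\OO(a\pi^*L)\otimes\pi^*\JJ\big)=0,
$$
and the assertion follows.
\end{proof}

\section{Descent of very ampleness}

\subsection{Key lemma}
The following lemma holds for arbitrary smooth projective varieties.

\begin{lem}\label{descent}
Let $\pi:\tX\to X$ be a finite \'etale cover and $M$ a divisor on $X$. Assume that
$$
\pi^*M\sim D_1+D_2+H,
$$
where $D_1$ and $D_2$ interpolate along $\pi$ and $H$ is very ample. Then $M$ is very ample.
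\end{lem}

\begin{proof}
Let $h=\deg\pi$, and let $\Tr:\pi_*\OO_{\tX}\to\OO_X$ be the trace. The divisors $D_1$, $D_2$ and $H$ are base point free. For any $x\in X$, interpolation therefore gives a section of $\pi^*M$ which is non-zero at exactly one point of $\pi^{-1}(x)$. Its trace is non-zero at $x$. So $M$ is base point free.

Suppose that $|M|$ does not embed a subscheme $\xi\subset X$ of length two. Trivialize $M$ on $\xi$. There is a non-zero linear form $\lambda$ on the algebra $\OO_\xi$ which kills the image of $H^0(X,M)$. Every non-zero proper ideal of $\OO_\xi$ is a maximal ideal of dimension one. Since $M$ is base point free, $\ker\lambda$ is not such an ideal. Hence the bilinear form $(g,g')\mapsto\lambda(gg')$ on $\OO_\xi$ is non-degenerate.

Let $Q$ be the algebra of functions on $\pi^{-1}(\xi)$. It has dimension $2h$. Since $Q$ is \'etale over $\OO_\xi$, its trace form is perfect. Hence
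$$
\langle g,g'\rangle=\lambda\big(\Tr(gg')\big)
$$
is a non-degenerate bilinear form on $Q$.

Trivialize $H$ on $\pi^{-1}(\xi)$ by a global section. Trivialize $D_1$ and $D_2$ there compatibly with the trivialization of $\pi^*M$. Let $U_1,U_2,V\subset Q$ be the images of $H^0(D_1)$, $H^0(D_2)$ and $H^0(H)$. They have the following properties.
\begin{enumerate}
\item $\dim U_i\geq h$, because $D_i$ interpolates along $\pi$.
\item $U_2$ contains a unit of $Q$, because $D_2$ is base point free.
\item $V$ contains $1$ and generates the algebra $Q$, because $H$ is very ample.
\end{enumerate}

Let $U_2V$ be the span of the products of elements of $U_2$ and $V$. The trace of a section of $\pi^*M$ is a section of $M$, so $\langle U_1,U_2V\rangle=0$. Therefore
$$
h\leq\dim U_2\leq\dim U_2V\leq 2h-\dim U_1\leq h.
$$
It follows that $\dim U_2=h$ and $U_2V=U_2$. By (3), $U_2$ is an ideal of $Q$. By (2), $U_2=Q$. This contradicts $\dim Q=2h$.
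\end{proof}

\subsection{A bound in terms of the dimension}
Set
$$
\mu(n,f)=2\lfloor\delta(n,f)\rfloor+2+(f+1)(f+2).
$$

\begin{thm}\label{dimension}
Let $X$ be a smooth projective $n$-fold with $K_X\equiv 0$, $L$ an ample divisor, and $f=f(X)$. Every divisor $M\equiv mL$, for an integer $m\geq\mu(n,f)$, is very ample.
\end{thm}

\begin{proof}
We may assume that $n\geq 1$. Let $\pi$ be the cover of Lemma \ref{cover} and $a=\lfloor\delta(n,f)\rfloor+1$. By Corollary \ref{interpolate}, $D_1=D_2=a\pi^*L$ interpolate along $\pi$. By Lemma \ref{cover}(2), $H=\pi^*M-2a\pi^*L$ is very ample. Now apply Lemma \ref{descent}.
\end{proof}

\section{Irregular varieties with $K\equiv 0$}

In this section we remove the contribution of the Albanese variety. The argument adapts \cite[Section 3]{Jiang} from pairs of general points to arbitrary subschemes of length two.

Let $\alpha:X\to\Alb(X)$ be the Albanese map. It is a fiber bundle which becomes trivial after a finite \'etale base change, see \cite[Section 2.1]{Jiang}. So each fiber $F$ is a smooth projective variety with $K_F\equiv 0$, $\dim F=\dim X-q(X)$ and $f(F)=f(X)$.

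\begin{prop}\label{albanese}
Let $X$, $L$, $f$ and $N$ be as in Theorem \ref{main}. Every divisor $M\equiv mL$, for an integer $m\geq 3\mu(N,f)$, is very ample.
\end{prop}

\begin{proof}
Write $\mu=\mu(N,f)$, and identify $\Pic^0(X)$ with $\Pic^0(\Alb(X))$.

Let $D\equiv kL$ with $k\geq\mu$. By Kodaira vanishing on $X$ and on the fibers, $\alpha_*\OO(D)$ is $IT^0$ and commutes with base change. By Theorem \ref{dimension}, $D$ is very ample on every fiber. So for each $x\in X$, evaluation at $x$ gives a surjection from $\alpha_*\OO(D)$ onto a skyscraper sheaf. By Lemma \ref{IT},
\begin{equation}\label{generic}
x\text{ is not a base point of }|D+P|\text{ for general }P\in\Pic^0(X).
\end{equation}
If $k\geq 2\mu$, write $D=(D-\mu L+P)+(\mu L-P)$. Applying \eqref{generic} to both summands, we see that $D$ is base point free.

Now put $D=M-\mu L$. Let $\xi\subset X$ be a subscheme of length two and $x$ a point of $\xi$. We have shown that $D+P$ is base point free for every $P\in\Pic^0(X)$. So the exact sequence
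$$
0\to\alpha_*(\OO(D)\otimes\II_x)\to\alpha_*\OO(D)\to\bC(\alpha(x))\to 0
$$
shows that $\alpha_*(\OO(D)\otimes\II_x)$ is $IT^0$.

The map $\alpha_*\OO(D)\to\alpha_*(\OO(D)|_\xi)$ is surjective. If $\xi$ lies in a fiber, this follows from very ampleness on that fiber. Otherwise $\alpha$ embeds $\xi$, and it follows from base point freeness. Hence $\alpha_*(\OO(D)\otimes\II_x)$ surjects onto the sheaf $\alpha_*(\OO(D)\otimes\II_x/\II_\xi)$, which has length one.

By Lemma \ref{IT}, for general $P$ there is a section of $D+P$ which vanishes at $x$ but not on $\xi$. By \eqref{generic}, for general $P$ there is a section of $\mu L-P$ which vanishes at no point of $\xi$. Their product is a section of $M$ which vanishes at $x$ but not on $\xi$. Since $M$ is base point free, $|M|$ embeds $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{fujita}]
For $y\geq 0$, the function $\sqrt{2+y}$ is at most a constant multiple of $1+y/\log(2+y)$. Taking $y=N/f^2$, we find an absolute constant $C$ such that
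$$
3\mu(N,f)\leq C\left(f^2+\frac{N}{\log(2+N/f^2)}\right).
$$
Theorem \ref{main} now follows from Proposition \ref{albanese}.

Let $n=\dim X\geq C'f^2$. The function $y/\log(2+y)$ is increasing and $N\leq n$. So the right side above is at most
$$
Cn\left(\frac1{C'}+\frac1{\log(2+C')}\right).
$$
This is less than $n$ when $C'$ is large enough. Taking $T=K_X$ in Theorem \ref{main}, we conclude that $K_X+mL$ is very ample for all $m\geq n+2$.
\end{proof}

\end{document}
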